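\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}
\def\R{{\mathbb{R}}}
\def\K{{\mathcal{K}}}
\def\E{{\mathcal{E}}}
\def\LL{{\mathfrak{L}}}
\def\Hz{{\mathcal{H}_{J,0}}}
\def\one{{\mathds{1}}}
\def\eps{{\varepsilon}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}

\begin{document}

\title{\textbf{The critical dimension for extremal solutions\\ at order near zero}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the superlinear problem $\LL u=\lambda f(u)$ in a bounded Lipschitz domain of $\R^N$, where $\LL$ is a nonlocal operator of order near zero and $f'$ is convex. We prove that the extremal solution is bounded if $N\le7$, and that it can be unbounded in every dimension $N\ge8$. The operators covered include those with the singularity $|z|^{-N}$ of the logarithmic Laplacian, and the fractional Laplacians $(-\Delta)^s$ with $s$ small. For nonlinearities of exponential type we also obtain boundedness for every $s\in(0,1)$, in the whole range of dimensions in which the singular Gelfand solution is unstable. No symmetry or convexity of the domain is assumed.
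\end{abstract}

\section{Introduction}\label{sect-introduction}

Our purpose is to decide in which dimensions the extremal solution of the problem
\begin{equation}\label{P}\tag{$\text{\rm P}_\lambda$}
\begin{cases}
\LL u=\lambda f(u),&\mbox{in }\Omega,\\ u=g,&\mbox{in }\Omega^c,
\end{cases}
\end{equation}
is bounded. Here $\Omega\subset\R^N$ is a bounded Lipschitz domain, $g\ge0$ is bounded (the main case is $g=0$), $f$ is positive, convex and superlinear, and
$$
\LL u(x)=\textrm{P.V.}\int_{\R^N}(u(x)-u(x+z))\K(z)\,dz .
$$
Close to the origin the kernel has the form $\K(z)=|z|^{-N}\ell(|z|)$, where $\ell$ is slowly varying or behaves like a small negative power.

Operators of this kind were studied by Correa and de Pablo \cite{CdP}. They lie between the convolution operators with integrable kernel and the fractional Laplacians. The case $\ell\equiv1$ corresponds, up to bounded terms, to the logarithmic Laplacian of Chen and Weth \cite{CW}. For later developments see \cite{JKW} on continuity of solutions, \cite{ADV} on logistic equations, and \cite{Poh} on the Pohozaev identity.

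In \cite{CdP} the sublinear problem is solved, and nonexistence is shown for supercritical powers in star-shaped domains. The superlinear problem is delicate because, when $\ell$ varies slowly, the energy space is not contained in $L^{2+\delta}$ for any $\delta>0$. Every power $u^p$, $p>1$, is then beyond the reach of the Sobolev embedding.

Problem \eqref{P} nevertheless has a bounded, stable, minimal solution $u_\lambda$ for each $\lambda$ below a finite threshold $\lambda^*$, and no bounded solution above it. The increasing limit
$$
u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda
$$
is called the \emph{extremal solution}. Whether it is bounded is the nonlocal form of a classical question \cite{JL,CR,BV}. For the Laplacian the answer is that $u^*$ is bounded if $N\le9$ and may be singular if $N\ge10$. This was proved by Crandall and Rabinowitz \cite{CR} for model nonlinearities, and by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} in general.

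For $\LL=(-\Delta)^s$ much less is known. Ros-Oton and Serra \cite{RS} proved that $u^*$ is bounded if $N<4s$ and $\Omega$ is convex, or if $N<10s$ and $ff''/(f')^2$ has a limit at infinity. Cabr\'e and Sanz-Perela \cite{CS} reached $N\le4$ for $s=1/2$. For $s\le1/10$ these results cover no dimension at all. On the other hand, for $N>2s$ the singular solution $-2s\log|x|$ of $(-\Delta)^su=A_{N,s}e^u$ is unstable exactly when
\begin{equation}\label{range}
A_{N,s}:=4^s\,\frac{\Gamma(\frac N2)\Gamma(1+s)}{\Gamma(\frac{N}2-s)}\;>\;
H_{N,s}:=4^s\,\frac{\Gamma^2(\frac{N+2s}4)}{\Gamma^2(\frac{N-2s}4)} .
\end{equation}
This holds for every $s$ if $N\le7$, and fails for small $s$ if $N\ge8$, see \cite{R}. One therefore expects boundedness up to dimension seven, however small the order is.

To our knowledge, results of this strength have required symmetry. Ros-Oton \cite{R} obtained the range \eqref{range} for $f(u)=e^u$ in domains which are convex and symmetric in each coordinate direction. Sanz-Perela \cite{S} treated balls, with $2\le N<2(s+2+\sqrt{2(s+1)})$, which means $N\le6$ for small $s$. In the whole space, Hyder and Yang \cite{HY} proved the corresponding Liouville theorem for $e^u$.

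Our main result is that \emph{at order near zero the extremal solution is bounded for $N\le7$, in every Lipschitz domain and for every nonlinearity with convex derivative}. This includes $e^u$, $e^{u^2}$ and $(1+u)^p$ with $p\ge2$, and $f$ need not have any regular asymptotic behaviour. See Theorem~\ref{th-main}. The result applies to the kernels of \cite{CdP} with $\ell$ bounded from below, and to $(-\Delta)^s$ for $s\le s_0$, with $s_0$ independent of $f$; see Corollary~\ref{cor-main}. It follows from a universal bound for stable solutions, Theorem~\ref{th-apriori}. The dimension is optimal: for each $N\ge8$ we construct a singular extremal solution, Theorem~\ref{th-singular}.

The proof uses the equation at one point only, namely a point where $u$ attains its maximum $m$. There it reads $\int(m-u)\K=\lambda f(m)$. Stability bounds the averages of $f'(u)$ around that point from above, and hence those of $m-u$ from below. The leading terms of the resulting inequality cancel exactly, by the equality case of Young's inequality. What decides the matter is the second order term in a Hardy inequality, Theorem~\ref{th-hardy}. Its coefficient is
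\begin{equation}\label{bN}
b_N=\Psi\Big(\frac N4\Big)-\frac12\Psi\Big(\frac N2\Big)-\frac12\Psi(1),\qquad \Psi=\frac{\Gamma'}{\Gamma},
\end{equation}
and it changes sign between $N=7$ and $N=8$.

We finally consider $(-\Delta)^s$ for arbitrary $s\in(0,1)$. For nonlinearities of exponential type we prove that $u^*$ is bounded in the full range \eqref{range}, which removes the geometric hypotheses of \cite{R}. See Theorem~\ref{th-gelfand}.

Some questions remain open. We do not treat general convex $f$ (in particular $(1+u)^p$ with $1<p<2$), nor kernels with $\ell(0^+)=0$. The singular example has a nonzero exterior datum.

\subsection{Organization of the paper}

Section~\ref{sect-preliminaries} contains the hypotheses, the construction of the minimal solutions and the inequality at the maximum. The Hardy inequality and an estimate of its remainder are proved in Section~\ref{sect-hardy}. Section~\ref{sect-bounded} deals with dimensions $N\le7$, and Section~\ref{sect-singular} with dimensions $N\ge8$. Fractional Laplacians of arbitrary order are considered in Section~\ref{sect-fractional}.

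\section{Preliminaries}\label{sect-preliminaries}

We assume that $\K\ge0$ is even and that, for some $\rho>0$,
\begin{equation}\label{H1}\tag{$\text{\rm H}_1$}
\left\{
\begin{array}{l}
\K\in L^1(B_\rho^c)\cap L^\infty(B_\rho^c),\\[6pt]
\K(z)=|z|^{-N}\ell(|z|)\quad\text{for }0<|z|<\rho,\qquad \ell\in C^1(0,\rho],\quad \ell\ge c_0>0 .
\end{array}
\right.
\end{equation}
The order of the operator is measured by a number $0<\eps\le1/10$ such that
\begin{equation}\label{H2}\tag{$\text{\rm H}_2$}
|r\ell'(r)|\le\eps\,\ell(r)\qquad\text{for }0<r<\rho .
\end{equation}
Integrating we get
\begin{equation}\label{potter}
\ell(t)\le\ell(r)\max\{t/r,r/t\}^{\eps}\qquad\text{for }0<r,t\le\rho .
\end{equation}
In particular $\int_{B_\rho}|z|\K<\infty$. We denote by $\omega$ the area of the unit sphere, and put
$$
\kappa(r)=\int_{|z|>r}\K(z)\,dz .
$$
For $r<\rho$ we have $\kappa'(r)=-\omega\ell(r)/r$, so that $\kappa(0^+)=\infty$, and \eqref{potter} gives
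\begin{equation}\label{kappa-ell}
\kappa(r)\ge\frac{\omega}{2\eps}\,\ell(r)\qquad\text{whenever }(r/\rho)^\eps\le\frac12 .
\end{equation}

Since $\Omega$ is Lipschitz, there are $L\ge1$ and $R_0>0$ with the following two properties, for $x\in\overline\Omega$ and $0<t<r\le R_0$:
\begin{enumerate}
\item[(a)] $|\{y\in B_r(x):\operatorname{dist}(y,\partial\Omega)<t\}|\le L\,t\,r^{N-1}$;
\item[(b)] if $r\ge L\operatorname{dist}(x,\partial\Omega)$, then at least a fraction $1/L$ of the sphere $\partial B_r(x)$ lies outside $\Omega$.
\end{enumerate}
If $\partial\Omega$ is of class $C^1$, then $L$ can be chosen depending only on $N$.

As in \cite{CdP}, with $J(x,y)=\K(x-y)$, we consider the form
$$
\E(u,v)=\frac12\iint_{(\Omega^c\times\Omega^c)^c}(u(x)-u(y))(v(x)-v(y))\K(x-y)\,dxdy .
$$
The space $\mathcal H_J(\Omega)$ consists of the functions which are square integrable in $\Omega$ and have finite energy, and $\Hz(\Omega)$ of those which also vanish in $\Omega^c$. By (a) and \eqref{potter}, the $J$-perimeter $P_J(\Omega)=\E(\one_\Omega,\one_\Omega)$ is finite. Hence $g\one_{\Omega^c}\in\mathcal H_J(\Omega)$ for every bounded $g$.

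\subsection{Minimal solutions}

Our standing hypothesis on the nonlinearity is
\begin{equation}\label{F0}\tag{$\text{\rm F}_0$}
f\in C^1[0,\infty),\quad f(0)>0,\quad f'\ge0\ \text{ is nondecreasing and unbounded}.
\end{equation}
In Section~\ref{sect-bounded} we also require that
\begin{equation}\label{F1}\tag{$\text{\rm F}_1$}
f'\ \text{ is convex on }[0,\infty).
\end{equation}
A solution of \eqref{P} is a nonnegative function $u\in\mathcal H_J(\Omega)$, equal to $g$ in $\Omega^c$, such that $\E(u,\zeta)=\lambda\int_\Omega f(u)\zeta$ for all $\zeta\in\Hz(\Omega)$. It is \emph{stable} if
\begin{equation}\label{stable}
\lambda\int_\Omega f'(u)\zeta^2\le\E(\zeta,\zeta)\qquad\text{for every }\zeta\in\Hz(\Omega).
\end{equation}
The next result is standard, see \cite{BV,RS}. We give the argument for our kernels.

\begin{prop}\label{prop-branch}
Let $\lambda^*$ be the supremum of those $\lambda$ for which \eqref{P} has a bounded supersolution. Then $0<\lambda^*<\infty$. For $0<\lambda<\lambda^*$ there is a minimal bounded solution $u_\lambda$, which is stable and nondecreasing in $\lambda$. If $u^*$ is bounded, it solves $(\text{\rm P}_{\lambda^*})$.
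\end{prop}
\noindent{\it Proof.}
The linear problem is uniquely solvable and satisfies the comparison principle \cite[Section 6]{CdP}. If $\Omega\subset B_{T/4}$ and $T>2\rho$, then $w=(T^2-|x|^2)_+$ satisfies $\LL w\ge\int_{B_\rho}|z|^2\K>0$ in $\Omega$. Thus linear problems with bounded data have bounded solutions, and $\|g\|_\infty+w$ is a supersolution of \eqref{P} for small $\lambda$. Monotone iteration now gives $u_\lambda$ for every $\lambda<\lambda^*$.

Let $\lambda<\mu<\lambda^*$ and $v=u_\mu-u_\lambda\ge0$. By convexity, $\LL v\ge\lambda f'(u_\lambda)v+(\mu-\lambda)f(0)$. If $\zeta\in\Hz(\Omega)$ is bounded and $\delta>0$ is small, Picone's inequality gives
$$
\E(\zeta,\zeta)\ge\E\Big(v,\frac{\zeta^2}{v+\delta}\Big)\ge\lambda\int_\Omega f'(u_\lambda)\zeta^2 ,
$$
and \eqref{stable} follows by truncation. In particular $\lambda\int_\Omega f'(u_\lambda)\le P_J(\Omega)$. Since $u_\lambda$ lies above the solution of $\LL v=\lambda f(0)$ with zero exterior datum, this forces $\lambda^*<\infty$. Finally, if the $u_\lambda$ are uniformly bounded then so are their energies, and we can pass to the limit in the equation.
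\qed

\subsection{The equation at the maximum}

\begin{lem}\label{lem-max}
Let $u$ be a bounded solution of $(\text{\rm P}_1)$ with $m=\|u\|_{L^\infty(\Omega)}>\|g\|_\infty$. For every $a>0$ there is $x_0\in\overline\Omega$ such that
$$
\int_{|z|>a}(m-u(x_0+z))\K(z)\,dz\le f(m).
$$
\end{lem}
\noindent{\it Proof.}
Take as test function $\zeta=(u-m+\delta)_+$, with $0<\delta<m-\|g\|_\infty$. The integrand in $\E(u,\zeta)$ is nonnegative, so we may discard the pairs with $|x-y|\le a$. This gives
$$
\int_\Omega\zeta(x)\int_{|z|>a}(m-\delta-u(x+z))\K(z)\,dz\,dx\le\E(u,\zeta)\le f(m)\int_\Omega\zeta .
$$
Since $\zeta\not\equiv0$, the inner integral is at most $f(m)$ at some point $x_\delta\in\Omega$. That integral is continuous in $x$, because $\K\in L^1(B_a^c)$ and $u$ is bounded. We take for $x_0$ a limit point of $x_\delta$ as $\delta\to0$.
\qed

\section{Hardy inequalities}\label{sect-hardy}

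The Hardy inequality of \cite[Section 3]{CdP} is derived from the ground state representation with the function $|x|^{-N/2}$; see \cite{FS} for this method. It has an unspecified multiplicative constant. We need the exact leading term of the weight, and also the following one. Let $\K_\rho=\K\one_{B_\rho}$, let $\E_\rho$ be the corresponding form, and put
$$
\mathcal R(\phi)=\frac12\iint_{\R^{2N}}(\phi(x)-\phi(y))^2\,\frac{\K_\rho(x-y)}{|x|^{N/2}|y|^{N/2}}\,dxdy .
$$
In this section and the next one, unless otherwise stated, $C$ depends only on $N$, and $C_L$ only on $N$ and $L$.

\begin{theorem}\label{th-hardy}
Assume \eqref{H1}--\eqref{H2}. There is a function $W$ on $(0,\rho/2)$, with
\begin{equation}\label{W}
\big|W(r)-\kappa(r)-\omega b_N\ell(r)\big|\le C\big(\eps+(r/\rho)^{N/2}\big)\ell(r),
\end{equation}
for which the following holds. If $\phi$ is bounded with compact support in $B_{\rho/2}\setminus\{0\}$, and $\zeta=|x|^{-N/2}\phi$, then
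\begin{equation}\label{gsr}
\E_\rho(\zeta,\zeta)+\kappa(\rho)\int\zeta^2=\int W(|x|)\zeta^2+\mathcal R(\phi),
\end{equation}
the energy being computed over $\R^{2N}$. Moreover, $b_N<0$ for $N\le7$ and $b_N>0$ for $N\ge8$.
\end{theorem}
\noindent{\it Proof.}
Let $w=|x|^{-N/2}$, and denote with a prime the values at $y$. We multiply the identity
$$
(\zeta-\zeta')^2=ww'(\phi-\phi')^2+(w-w')(w\phi^2-w'\phi'^2)
$$
by $\frac12\K_\rho(x-y)$ and integrate. The last term is absolutely integrable, since $\int|z|\K_\rho<\infty$. Fix a unit vector $e$. We obtain \eqref{gsr} with
$$
\begin{array}{rl}
W(r)&\displaystyle=\kappa(\rho)+\int_{|z|<\rho/r}\big(1-|e+z|^{-N/2}\big)\frac{\ell(r|z|)}{|z|^N}\,dz\\[4mm]
&\displaystyle=\kappa(r)+\int_{|z|<\rho/r}B(z)\,\frac{\ell(r|z|)}{|z|^N}\,dz,
\qquad B(z)=\one_{B_1}(z)-|e+z|^{-N/2}.
\end{array}
$$
By \eqref{potter}, $|\ell(r|z|)/\ell(r)-1|\le4\eps\max\{|z|,1/|z|\}^{1/4}$. The function $B$ is locally integrable, it is $O(|z|)$ at the origin and $O(|z|^{-N/2})$ at infinity. Hence \eqref{W} holds with $\omega b_N$ replaced by $\int_{\R^N} B|z|^{-N}$.

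To compute this integral we use the Riesz composition formula. For $0<\sigma<N/2$,
$$
\frac1\omega\int_{\R^N}B(z)|z|^{\sigma-N}\,dz=\frac1\sigma-\frac1\sigma\,
\frac{\Gamma(1+\frac\sigma2)\Gamma(\frac N2)\Gamma(\frac N4-\frac\sigma2)}{\Gamma(\frac N2-\frac\sigma2)\Gamma(\frac N4+\frac\sigma2)} .
$$
As $\sigma\to0$ the right-hand side tends to the constant $b_N$ in \eqref{bN}. This constant increases with $N$, because $\Psi'$ is decreasing, and
$$
b_7=\frac\pi2-2\log2-\frac15=-0.0154\ldots,\qquad b_8=\frac1{12}.
$$
\qed

For $\ell\equiv1$ the constant $b_N$ is, up to normalization, the one in Beckner's logarithmic Hardy inequality \cite{B}.

We shall use \eqref{gsr} as an upper bound for the energy. The test functions contain an arbitrary monotone factor and are cut off sharply at $\partial\Omega$. The next estimate of the remainder is uniform with respect to that factor.

\begin{lem}\label{lem-remainder}
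Let $0<a<R\le\min\{R_0,\rho/2\}$ and $\mathcal A=\{a<|x|<R\}$. Let $D=\Omega-x_0$, with $x_0\in\overline\Omega$. Given a positive nondecreasing function $p$ on $(a,R]$, put $\chi=\ell^2p$ and
$$
S=\int_{\mathcal A}\frac{\chi(|x|)}{|x|^N}\,dx,\qquad S_e=\int_{\mathcal A\setminus D}\frac{\chi(|x|)}{|x|^N}\,dx .
$$
Then $\phi=\sqrt{\ell(|x|)p(|x|)}\,\one_{\mathcal A\cap D}$ satisfies
$$
\mathcal R(\phi)\le C\eps S+C_L\big(S_e+\chi(R)\big).
$$
\end{lem}
\noindent{\it Proof.}
Let $q=\ell p\one_{(a,R)}$ and $\phi_0(x)=\sqrt{q(|x|)}$. We have $\mathcal R(\phi)\le\mathcal R(\phi_0)+\mathcal B$, where
$$
\mathcal B=\int_{D}\int_{D^c}q(|x|)\,\frac{\K_\rho(x-y)}{|x|^{N/2}|y|^{N/2}}\,dydx .
$$

\emph{The radial term.} For $|x|<|y|$, the quantity $(\phi_0(x)-\phi_0(y))^2$ is at most the total variation of $q$ on $[|x|,|y|]$. By \eqref{potter} and scaling,
$$
\iint_{|x|<r<|y|}\frac{\K_\rho(x-y)}{|x|^{N/2}|y|^{N/2}}
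\le\ell(r)\iint_{|x|<1<|y|}\frac{\max\{|x-y|,|x-y|^{-1}\}^{1/4}}{|x-y|^N|x|^{N/2}|y|^{N/2}}= C\ell(r).
$$
Therefore $\mathcal R(\phi_0)\le C\int\ell\,|dq|$. The function $\tilde p=p\one_{(a,R)}$ is nondecreasing except for its jump at $R$. Integrating by parts and using \eqref{H2},
$$
\int\ell^2|d\tilde p|\le2\chi(R)+\int\ell^2\,d\tilde p=2\chi(R)-2\int_a^R\ell\ell'p\,dr\le2\chi(R)+\frac{2\eps}\omega S .
$$
Also $\int_a^R\ell|\ell'|p\,dr\le\eps S/\omega$. We conclude that $\mathcal R(\phi_0)\le C(\eps S+\chi(R))$.

\emph{The boundary term.} Let $d=\operatorname{dist}(0,\partial D)$ and $r_j=2^{-j}R$. We only consider the indices $j\ge0$ with $r_j>a$. Put $\chi_j=\chi(r_j)$ and $\mathcal A_j=\{r_j/2\le|x|<r_j\}$. We claim that
\begin{equation}\label{betaj}
\int_{\mathcal A_j\cap D}\int_{D^c}\frac{\K_\rho(x-y)}{|x|^{N/2}|y|^{N/2}}\,dydx\le C_L\,\ell(r_j)\min\{1,(r_j/d)^{1/4}\}.
\end{equation}
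If $d\ge2r_j$, then $|y|\ge d$ and $\K_\rho(x-y)\le C\ell(r_j)(|y|/r_j)^{1/4}|y|^{-N}$. The integral is then at most $C\ell(r_j)(r_j/d)^{N/2-1/4}$.

Suppose now that $d<2r_j$. The pairs with $|x-y|\ge r_j/4$ contribute at most $C\ell(r_j)$, by \eqref{potter} and scaling. For the other pairs $|y|\ge r_j/4$, and by (a) they contribute at most
$$
C\ell(r_j)\,r_j^{-N}\int_{B_{r_j}}\Big(\frac{r_j}{\operatorname{dist}(x,\partial D)}\Big)^{1/4}dx\le C_L\ell(r_j).
$$
This proves \eqref{betaj}. Since $q\le C\ell(r_j)p(r_j)$ on $\mathcal A_j$, we get
$$
\mathcal B\le C_L\sum_j\chi_j\min\{1,(r_j/d)^{1/4}\}.
$$
If $j\ge1$, then $\chi\ge\chi_j/2$ on $(r_j,2r_j)$. By (b), the sum of the $\chi_j$ with $j\ge1$ and $r_j\ge Ld$ is therefore at most $C_LS_e$.

If there are indices with $r_j<Ld$, let $i$ be the last index with $r_i\ge Ld$, or $i=0$ if there is none. Then $r_i<2Ld$ and $\chi_i\le\chi(R)+C_LS_e$. For $j\ge i$ we have
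$$
\chi_j\le2^{2\eps(j-i)}\chi_i,\qquad (r_j/d)^{1/4}\le(2L)^{1/4}2^{-(j-i)/4}.
$$
As $2\eps\le1/5$, these indices contribute at most $C_L\chi_i$. Altogether $\mathcal B\le C_L(S_e+\chi(R))$.
\qed

\section{Bounded extremal solutions}\label{sect-bounded}

\begin{theorem}\label{th-main}
Let $1\le N\le7$ and let $\Omega\subset\R^N$ be a bounded Lipschitz domain. There exists $\eps_0=\eps_0(N,L)>0$ with the following property. If $\K$ satisfies \eqref{H1}--\eqref{H2} with $\eps=\eps_0$, $f$ satisfies \eqref{F0}--\eqref{F1}, and $g\ge0$ is bounded, then the extremal solution $u^*$ is bounded. In particular, \eqref{P} with $\lambda>0$ has a bounded solution if and only if $\lambda\le\lambda^*$.
\end{theorem}

\begin{cor}\label{cor-main}
For $N\le7$ and $f$ satisfying \eqref{F0}--\eqref{F1}, the extremal solution is bounded in each of the following cases.
\begin{enumerate}
\item $\K$ satisfies \eqref{H1}, $r\ell'(r)/\ell(r)\to0$ as $r\to0$, and $\Omega$ is any bounded Lipschitz domain.
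\item $\LL=(-\Delta)^s$ and $0<s\le s_0=\eps_0/2$. For $C^1$ domains, $s_0$ is an absolute constant.
\end{enumerate}
\end{cor}

Indeed, in the first case \eqref{H2} holds after decreasing $\rho$, and in the second one $\ell(r)$ is a multiple of $r^{-2s}$.

Theorem~\ref{th-main} is a consequence of the following estimate, in which we absorb $\lambda$ into $f$.

\begin{theorem}\label{th-apriori}
Under the hypotheses of Theorem~\ref{th-main} there is $\Lambda_0=\Lambda_0(\K,\Omega)$ such that the following holds. Let $u$ be a bounded stable solution of $(\text{\rm P}_1)$, and let $t_*\ge2\|g\|_\infty$ satisfy $\Lambda:=f'(t_*)\ge\Lambda_0$. Then
$$
\|u\|_{L^\infty(\Omega)}\le C_*\big(t_*+f(0)\big),
$$
where $C_*$ depends only on $\K$, $\Omega$ and $\Lambda$.
\end{theorem}

\noindent{\it Proof.}
The number $\eps=\eps_0$ will be fixed below in terms of $N$ and $L$. We take $\Lambda_0>2P_J(\Omega)/|\Omega|$ so large that the radius $R$ defined by $\kappa(R)=\Lambda$ satisfies
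$$
R\le R_0,\qquad (R/\rho)^\eps\le\tfrac12,\qquad (R/\rho)^{N/2}\le\eps .
$$
Let $m=\|u\|_{L^\infty(\Omega)}$. We may assume that $m>t_*$.

\emph{Step 1. The comparison profile.} Taking $\zeta=\one_\Omega$ in \eqref{stable} and using Jensen's inequality, we get
$$
f'\Big(\frac1{|\Omega|}\int_\Omega u\Big)\le\frac{P_J(\Omega)}{|\Omega|}<\frac\Lambda2 .
$$
Hence
\begin{equation}\label{L1}
f'(0)\le\frac\Lambda2,\qquad\int_\Omega u\le|\Omega|\,t_* .
\end{equation}
By \eqref{F1}, $f'$ is then strictly increasing on $[t_*,\infty)$. Its inverse $\Theta:[\Lambda,\infty)\to[t_*,\infty)$ is concave; let $\Theta'$ be its right derivative. Define $a<R$ by $\kappa(a)=f'(m)$, and put
$$
\theta(r)=\Theta(\kappa(r)),\qquad p(r)=\Theta'(\kappa(r)),\qquad a\le r\le R .
$$
The function $p$ is positive and nondecreasing. Since the convex function $f'$ lies above its supporting line at $\theta(r)$,
\begin{equation}\label{tangent}
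\theta(r)-t\ge p(r)\big(\kappa(r)-f'(t)\big)\qquad\text{for every }t\ge0 .
\end{equation}
With $t=0$ and \eqref{L1} this gives
\begin{equation}\label{theta-p}
\theta(r)\ge\tfrac12\kappa(r)p(r).
\end{equation}

Let $x_0$ be the point given by Lemma~\ref{lem-max} for this value of $a$. We translate it to the origin, and use the notation $\mathcal A$, $D$, $\chi$, $S$, $S_e$ of Lemma~\ref{lem-remainder}. Radial functions are evaluated at $|z|$. We shall estimate in two ways the integral
$$
I=\int_{\mathcal A}(\theta-u)\,\K\,dz .
$$

\emph{Step 2. An upper bound from the equation.} The change of variables $k=\kappa(r)$ and an integration by parts give
$$
\int_{\mathcal A}(m-\theta)\K=\int_\Lambda^{f'(m)}(m-\Theta(k))\,dk=f(m)-f(t_*)-\Lambda(m-t_*).
$$
On the other hand, Lemma~\ref{lem-max} says that
$$
\int_{\mathcal A}(m-u)\K\le f(m)-\Lambda m+\int_{|z|>R}u\,\K .
$$
When we subtract, all the terms containing $m$ disappear:
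$$
I\le f(t_*)-\Lambda t_*+\int_{|z|>R}u\,\K .
$$
By convexity, $f(t_*)-\Lambda t_*\le f(0)$. Using \eqref{L1} in the last integral we obtain
\begin{equation}\label{upper}
I\le f(0)+\Big(\Lambda+|\Omega|\sup_{|z|>R}\K\Big)t_* .
\end{equation}

\emph{Step 3. A lower bound from stability.} On $\mathcal A\setminus D$ we have $u\le t_*/2\le\theta/2$. By \eqref{theta-p} and \eqref{kappa-ell},
\begin{equation}\label{outside}
\int_{\mathcal A\setminus D}(\theta-u)\K\ge\frac14\int_{\mathcal A\setminus D}\kappa\,p\,\K\ge\frac{\omega}{8\eps}\,S_e .
\end{equation}

For the remaining part we use the test function
$$
\zeta=\sqrt{p\,\K}\;\one_{\mathcal A\cap D}=|z|^{-N/2}\phi,
$$
where $\phi$ is as in Lemma~\ref{lem-remainder}. Since $\zeta\ge0$, the part of the kernel outside $B_\rho$ contributes at most $\kappa(\rho)\int\zeta^2$ to the energy. Thus \eqref{gsr} gives
$$
\E(\zeta,\zeta)\le\int W\zeta^2+\mathcal R(\phi)<\infty,
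$$
and $\zeta$ is admissible in \eqref{stable}. Together with \eqref{tangent}, this yields
$$
\int_{\mathcal A\cap D}(\theta-u)\K\ge\int\big(\kappa-f'(u)\big)\zeta^2\ge\int(\kappa-W)\zeta^2-\mathcal R(\phi).
$$
We now use that $N\le7$. If $\eps$ is small, depending on $N$, then \eqref{W} shows that $\kappa-W\ge\beta\ell$ on $(a,R)$, with $\beta=\omega|b_N|/2>0$. Since $\int\ell\zeta^2=S-S_e$, Lemma~\ref{lem-remainder} and \eqref{outside} imply
$$
I\ge(\beta-C\eps)\,S+\Big(\frac\omega{8\eps}-\beta-C_L\Big)S_e-C_L\,\chi(R).
$$
We fix $\eps_0=\eps_0(N,L)$ so small that the first bracket is at least $\beta/2$ and the second one is nonnegative. Then
\begin{equation}\label{lower}
I\ge\frac\beta2\,S-C_L\,\chi(R).
\end{equation}

\emph{Step 4. Conclusion.} By \eqref{theta-p} we have $\chi(R)\le2\ell(R)^2t_*/\Lambda$. Moreover,
$$
S=\int_a^R\ell(r)\,\Theta'(\kappa(r))\,|\kappa'(r)|\,dr\ge c_0\int_\Lambda^{f'(m)}\Theta'(k)\,dk=c_0(m-t_*).
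$$
The estimate follows from \eqref{upper} and \eqref{lower}.
\qed

\noindent{\it Proof of Theorem~\ref{th-main}.}
Fix $\Lambda>\max\{\Lambda_0,\lambda^*f'(2\|g\|_\infty)\}$. For $\lambda^*/2\le\lambda<\lambda^*$, let $t_*$ be the solution of $\lambda f'(t_*)=\Lambda$. Then $t_*>2\|g\|_\infty$, and $t_*$ is bounded independently of $\lambda$. Theorem~\ref{th-apriori}, applied with the nonlinearity $\lambda f$, bounds $u_\lambda$ uniformly. We conclude with Proposition~\ref{prop-branch}.
\qed

{\bf Remarks.}
$i)$ When $g=0$ we may take $\Lambda=\Lambda_0$. The bound then depends on $f$ only through $f(0)$ and the level at which $f'$ reaches $\Lambda_0$.

$ii)$ The critical dimension is the same for $(1+u)^2$ as for $e^u$. For the Laplacian, the dimension at which the extremal solution for $(1+u)^p$ becomes singular depends on $p$, see \cite{JL}.

\section{Singular extremal solutions}\label{sect-singular}

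We now show that the restriction $N\le7$ cannot be relaxed, even for the simplest kernel of order zero.

\begin{theorem}\label{th-singular}
Let $N\ge8$ and $\K(z)=|z|^{-N}\one_{B_1}(z)$. There are a function $f$ satisfying \eqref{F0}--\eqref{F1}, a ball $\Omega=B_\delta$ and a bounded datum $g\ge0$ for which $u^*$ is unbounded.
\end{theorem}

The example rests on an explicit singular solution. Let $e$ be a unit vector and put
$$
h(t)=\frac1\omega\int_{|\xi|=1}\log|e+t\xi|\,d\xi,\qquad f(t)=\omega\int_{-\infty}^{t-1}h(\exp\sigma)\,d\sigma .
$$

\begin{lem}\label{lem-explicit}
The function $f$ satisfies \eqref{F0}--\eqref{F1}, and $f(t)\sim\omega t^2/2$ as $t\to\infty$. The function $U(x)=(1-\log|x|)_+$ satisfies $\LL U=f(U)$ in $B_1\setminus\{0\}$, and
\begin{equation}\label{Vsing}
f'(U(x))=\kappa(|x|)+o(1)\qquad\text{as }x\to0 .
\end{equation}
\end{lem}
\noindent{\it Proof.}
Since $\log|x|$ is strictly subharmonic for $N\ge3$, $h$ is positive and increasing. Also $h(t)=O(t^2)$ as $t\to0$, and $h(t)=\log t+h(1/t)$. This gives \eqref{F0} and the behaviour of $f$ at infinity.

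To prove \eqref{F1}, write $\xi=(\xi',\xi'')\in\mathbb C\times\R^{N-2}$ and take $e=(1,0)$. The function
$$
\tau\mapsto\log\big(|1+\tau\xi'|^2+|\tau|^2|\xi''|^2\big)
$$
is subharmonic in $\mathbb C$. Its mean over the circle $|\tau|=t$ is therefore a convex function of $\log t$. Averaging in $\xi$, we see that $h(\exp\sigma)$ is convex in $\sigma$, that is, $f'$ is convex.

If $0<|x|<1$ and $|z|<1$, then $U(x+z)=1-\log|x+z|$. Hence
$$
\LL U(x)=\int_{B_1}\log\frac{|x+z|}{|x|}\,\frac{dz}{|z|^N}=\omega\int_0^{1/|x|}h(t)\,\frac{dt}t=f(U(x)).
$$
Finally, $f'(U(x))=\omega h(1/|x|)=\omega\log(1/|x|)+\omega h(|x|)$, which is \eqref{Vsing}.
\qed

\noindent{\it Proof of Theorem~\ref{th-singular}.}
We follow the comparison argument of Brezis and V\'azquez \cite{BV}. Here $\rho=1$, $\ell\equiv1$ and $\kappa(\rho)=0$, so that \eqref{W} holds with $\eps=0$ and $\E_\rho=\E$. Since $b_N>0$, \eqref{Vsing} shows that $W\ge f'(U)+c$ in a small ball $\Omega=B_\delta$, for some $c>0$. By \eqref{gsr},
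\begin{equation}\label{strict}
\E(\zeta,\zeta)\ge\int_\Omega\big(f'(U)+c\big)\zeta^2
\end{equation}
if $\zeta\in\Hz(\Omega)$ is bounded and vanishes near the origin. The inequality extends to all of $\Hz(\Omega)$ by truncation and Fatou's lemma, because $P_J(B_r)\to0$ as $r\to0$.

Let $g=U$ in $\Omega^c$. Since $U\in H^1(\R^N)$, it is a weak solution of $(\text{P}_1)$. We claim that $\lambda^*\ge1$. Fix $\lambda<1$, and let $v=\min\{U,T\}$ with $T>\|g\|_\infty$ large. At the points of $\Omega$ where $U<T$ we have $\LL v\ge\LL U=f(v)$. Where $U\ge T$, that is, for $|x|\le r_T=\exp(1-T)$, we have
$$
\LL v(x)\ge\int_{2r_T<|z|<1}\log\frac{|z|}{2r_T}\,\frac{dz}{|z|^N}=\frac\omega2(T-1-\log2)^2\ge\lambda f(T).
$$
Thus $v$ is a bounded supersolution of \eqref{P}, which proves the claim.

Suppose that $u^*$ is bounded. Then it solves $(\text{P}_{\lambda^*})$, and $\zeta=(U-u^*)_+$ belongs to $\Hz(\Omega)$. By convexity,
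$$
\E(\zeta,\zeta)\le\E(U-u^*,\zeta)=\int_\Omega\big(f(U)-\lambda^*f(u^*)\big)\zeta\le\int_\Omega f'(U)\zeta^2 .
$$
Now \eqref{strict} implies $\zeta=0$. So $U\le u^*$, a contradiction.
\qed

Observe that $\log(H_{N,s}/A_{N,s})=2b_Ns+O(s^2)$ as $s\to0$. The threshold found here is therefore the limit of the one in \eqref{range}.

\section{Fractional Laplacians of any order}\label{sect-fractional}

In this section $\LL=(-\Delta)^s$, with $0<s<1$ arbitrary, and $g=0$. Minimal and extremal solutions are constructed as before, see \cite{RS}. Centering the estimates at the maximum again gives a short proof, now for nonlinearities of exponential type.

\begin{theorem}\label{th-gelfand}
Let $N>2s$ satisfy \eqref{range}; in particular, any $2s<N\le7$ is allowed. Let $\Omega$ be a bounded Lipschitz domain, and let $f\in C^2$ satisfy \eqref{F0} and
$$
\lim_{t\to\infty}\frac{f(t)f''(t)}{f'(t)^2}=1 .
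$$
Then $u^*$ is bounded.
\end{theorem}

This covers $e^u$, for which the result is closely related to the Liouville theorem of \cite{HY}. Our proof does not use that theorem, nor any monotonicity formula. We need three known facts.

First, bounded solutions are continuous in $\R^N$ and classical in $\Omega$, see \cite{FR}.

Second, if $w$ is bounded and continuous and $(-\Delta)^sw$ is bounded in $B_T$, then
\begin{equation}\label{green}
w(0)=\int_{B_T^c}P_T\,w+\int_{B_T}G_T\,(-\Delta)^sw .
\end{equation}
Here $P_T(y)=c\,T^{2s}(|y|^2-T^2)^{-s}|y|^{-N}$ is a probability density on $B_T^c$. The Green function satisfies $0\le G_T(y)\le c_{N,s}|y|^{2s-N}$, where $c_{N,s}$ is the constant of the Riesz kernel \cite{Bu}. Its explicit value gives $\omega c_{N,s}=2s/A_{N,s}$.

Third, let $\zeta_T=|x|^{-(N-2s)/2}(\varphi(x/T)-\varphi(2x))$, where $T\ge2$ and $\varphi\in C_c^\infty(B_2)$ is a fixed cutoff function equal to one in $B_1$. Then
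\begin{equation}\label{frac-hardy}
\E(\zeta_T,\zeta_T)\le\omega H_{N,s}\log T+C .
\end{equation}
This follows from the ground state representation of \cite{FS}, whose remainder is the square of a dilation invariant seminorm that is finite on $\varphi$.

\medskip
\noindent{\it Proof of Theorem~\ref{th-gelfand}.}
Suppose that $m=\max u_\lambda\to\infty$ as $\lambda\uparrow\lambda^*$. All the terms $o(1)$ below refer to this limit. Let $x_0\in\Omega$ be a maximum point of $u=u_\lambda$, and let $d$ be its distance to $\partial\Omega$. Put
$$
\gamma(t)=\frac{f(t)}{f'(t)},\qquad a^{-2s}=\lambda f'(m),\qquad w(x)=\frac{m-u(x_0+ax)}{\gamma(m)} .
$$
Then $w\ge0=w(0)$. By hypothesis $\gamma'(t)\to0$ at infinity, and so $\gamma(m)=o(m)$. The equation at $x_0$ and the exterior cone condition give $c\,m\,d^{-2s}\le\lambda f(m)$. Hence
$$
(d/a)^{2s}\ge c\,m/\gamma(m)\to\infty .
$$
Thus every fixed ball is eventually contained in the rescaled domain. With $u$ evaluated at $x_0+ax$, the equation and the stability inequality become
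$$
-(-\Delta)^sw=\frac{f(u)}{f(m)},\qquad\int\frac{f'(u)}{f'(m)}\,\zeta^2\le\E(\zeta,\zeta).
$$
Both quotients are equal to $e^{-w}+o(1)$, uniformly in $x$. Where $w$ is below a fixed number, this follows from $(\log f)'=1/\gamma$ and $\gamma'\to0$. Where it is above that number, the monotonicity of $f$ and $f'$ makes all three quantities small.

Fix $T,M\ge2$. Let $P$ be the average of $P_{T'}$ over $T'\in[T,2T]$. It is a probability density, supported in $B_T^c$, with $P\le CT^{2s}|y|^{-N-2s}$. We use \eqref{green}, and then stability with $\zeta_{2T}$ and \eqref{frac-hardy}; the ball $B_1$ contributes a constant because $f(u)\le f(m)$. We obtain
\begin{equation}\label{g-upper}
\int Pw\le c_{N,s}\int_{B_{2T}}|y|^{2s-N}\frac{f(u)}{f(m)}\,dy\le2s\,\frac{H_{N,s}}{A_{N,s}}\log T+C+o(1).
\end{equation}

On the other hand, stability with the test function $\varphi(x/(MT))$ gives
$$
\int_{B_{MT}}Pe^{-w}\le CT^{-N}\int_{B_{MT}}e^{-w}\le C_MT^{-2s}+o(1).
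$$
The mass $\mu=\int_{B_{MT}}P$ is independent of $T$, and tends to one as $M\to\infty$. Since $w\ge0$, Jensen's inequality yields
\begin{equation}\label{g-lower}
\int Pw\ge\int_{B_{MT}}Pw\ge2s\,\mu\log T-C_M-o(1).
\end{equation}
By \eqref{range} we can choose $M$ such that $\mu>H_{N,s}/A_{N,s}$. Then \eqref{g-upper} and \eqref{g-lower} are incompatible for large $T$. Therefore $m$ remains bounded.
\qed

\end{document}
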